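# Line bundles on the universal stack of $G$-bundles via pairs of Borel reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fringuelli and Viviani's description of the relative Picard group of the stack of $G$-bundles over $\mathcal M_{g,n}$. It covers every reductive group, every $g\ge1$ and $n\ge0$, and every characteristic. A general pair of Borel reductions of a bundle has an explicit description, and this description gives both the constraints on line bundles and their existence. The argument also shows that a parity condition in the original statement must be corrected in genus one.

## 1. Introduction

### 1.1. Notation

Let $k$ be an algebraically closed field and $G$ a connected reductive group over $k$. Fix a maximal torus and a Borel subgroup $T\subset B$. Let $W$ be the Weyl group, $\Lambda$ the cocharacter lattice, $\alpha_i\in\Lambda^*$ the simple roots, and $Q\subset\Lambda^*$ the root lattice. Let $\Lambda_{\rm sc}\subset\Lambda$ be the coroot lattice and $\Lambda_{\rm der}$ its saturation. Then $\Lambda_{\rm ab}=\Lambda/\Lambda_{\rm der}$ is the cocharacter lattice of $G^{\rm ab}$. Fix a coset $\delta\in\pi_1(G)=\Lambda/\Lambda_{\rm sc}$.

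Let $\pi:C\to S$ be a family of smooth proper connected curves of genus $g\ge1$ over a smooth connected stack of finite type over $k$. For $Z\to S$, put $\operatorname{RPic}Z=\operatorname{coker}(\operatorname{Pic}S\to\operatorname{Pic}Z)$, written additively. Let $H=\operatorname{RPic}C$, let $H_0\subset H$ be the subgroup of degree $0$, and let $K\in H$ be the relative canonical class.

A $T$-bundle $P$ and a character $\chi$ give a line bundle $P^\chi$. The degree $d\in\Lambda$ of $P$ is defined by $\deg P^\chi=\chi(d)$. We study
$$X=\operatorname{Bun}_G^\delta,$$
the component of the stack of $G$-bundles on $C/S$ whose $B$-reductions have degrees in $\delta$.

### 1.2. The theorem

Let $p:\Lambda_{\mathbb Q}\to(\Lambda_{\rm der})_{\mathbb Q}$ be the $W$-equivariant projection. Put
$$\Lambda_{\rm ev}=\Lambda_{\rm der}\quad\text{if }g\ge2,\qquad\qquad \Lambda_{\rm ev}=\Lambda_{\rm sc}\quad\text{if }g=1 .$$
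We consider two groups of $W$-invariant symmetric bilinear forms that are even on $\Lambda_{\rm ev}$:

- $\operatorname{Bil}$ consists of the integral forms on $\Lambda$;
- $\operatorname{Bil}_{\rm der}$ consists of the forms on $\Lambda_{\rm der}$ that are integral on $\Lambda_{\rm der}\times p(\Lambda)$.

For $b\in\operatorname{Bil}$, invariance under the simple reflections gives
$$b(\alpha_i^\vee,-)=\tfrac12\,b(\alpha_i^\vee,\alpha_i^\vee)\,\alpha_i\in\mathbb Z\alpha_i.\tag{1}$$
So the class $[b(d,-)]\in\Lambda^*/Q$ is the same for all $d\in\delta$.

Let $\operatorname{NS}$ be the group of pairs $(c,b)\in\Lambda^*/Q\oplus\operatorname{Bil}$ such that $c$ and $[b(d,-)]$ have the same image in $\Lambda_{\rm der}^*/Q$. Equivalently,
$$\ell:=c-[b(d,-)]$$
lies in the subgroup $\Lambda_{\rm ab}^*\subset\Lambda^*/Q$. The coordinates $(\ell,b)$ identify $\operatorname{NS}$ with $\Lambda^*_{\rm ab}\oplus\operatorname{Bil}$. Pull-back on $\operatorname{NS}$ is pull-back of $\ell$ and $b$.

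**Theorem A.** *Let $C\to S=\mathcal M_{g,n}$ be the universal curve, with $g\ge1$ and $n\ge0$. There is a commutative diagram with exact rows*
$$
\begin{array}{ccccccccc}
0&\to&\Lambda_{\rm ab}^*\otimes H_0&\longrightarrow&\operatorname{RPic}X&\xrightarrow{(\omega,\gamma)}&\operatorname{NS}\\
&&\downarrow&&\|&&\downarrow\\
0&\to&\Lambda_{\rm ab}^*\otimes H&\longrightarrow&\operatorname{RPic}X&\xrightarrow{\ \gamma\ }&\operatorname{Bil}&\to&0\\
&&\downarrow&&\|&&\downarrow\\
0&\to&\operatorname{RPic}\operatorname{Bun}_{G^{\rm ab}}^{\delta^{\rm ab}}&\xrightarrow{{\rm ab}^*}&\operatorname{RPic}X&\longrightarrow&\operatorname{Bil}_{\rm der}&\to&0.
\end{array}
$$
*The left vertical maps are injective. The right ones, projection and restriction, are surjective. The diagram is contravariant in the pair $(G,T)$.*

*If $n\ge1$, then $(\omega,\gamma)$ is surjective. If $n=0$, its image consists of the $(\ell,b)$ such that*
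$$\ell(x)+(g-1)\,b(x,x)\in(2g-2)\mathbb Z\qquad\text{for all }x\in\Lambda .$$

The maps are as follows. The element $\chi\otimes A$ goes to the Deligne pairing $\langle E^\chi,A\rangle$, where $E$ is the universal bundle. If $L$ restricts on $\operatorname{Bun}_T^d$ to $\sum_j a_j\det R\pi_*(P^{\chi_j}\otimes A_j)$, then
$$\gamma(L)=\sum_j a_j\,\chi_j\otimes\chi_j,\qquad \omega(L)=\sum_j a_j\big(\chi_j(d)+\deg A_j+1-g\big)[\chi_j].\tag{2}$$

This is the main theorem, Theorem A, of [FV2], with one correction. That paper takes $\Lambda_{\rm ev}=\Lambda_{\rm der}$ also for $g=1$. The two statements are identical for $g\ge2$, and for $g=1$ whenever the two parity conditions select the same forms. In the remaining cases the original statement is false. Section 7 checks this independently for $\mathrm{PGL}_2$. The applications in [FV2, Theorems B–D] are not reproved here.

### 1.3. Previous work

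For a fixed curve, the Picard group was computed for simply connected groups by Laszlo–Sorger [LS], Sorger [So] and Faltings [Fa]. Biswas and Hoffmann [BH] treated all reductive groups.

The only proof of the universal statement that I know is that of Fringuelli and Viviani. It has three stages.

1. In [FV1], tori are treated using [BH] and the Picard group of an abelian stack.
2. Also in [FV1], a transgression map is constructed rationally, using Chow groups of flag bundles over an exhaustion by instability. It is made integral using Holla's irreducibility theorem for spaces of reductions [Ho]. Then $\operatorname{RPic}X$ is identified with a push-out.
3. In [FV2], the three sequences are extracted from that push-out.

The later paper [FV3] treats other families of curves and takes its transgression map from [FV1].

### 1.4. What is new

We prove a single explicit classification, from which Theorem A follows by linear algebra.

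Let $\Theta_T$ be the group of pairs $(b,\theta)$, where $b$ is an integral symmetric form on $\Lambda$ and $\theta:\Lambda\to H$ satisfies
$$\theta(\lambda+\mu)=\theta(\lambda)+\theta(\mu)-b(\lambda,\mu)K.$$
Let $\Theta_G\subset\Theta_T$ consist of the pairs for which there are integers $q_i$ with
$$b(\alpha_i^\vee,-)=q_i\alpha_i,\qquad\theta(\alpha_i^\vee)=-q_iK\qquad\text{for all }i.\tag{3}$$

We use the following hypothesis, which the universal curve satisfies. Products are taken over $S$.

> **(F)** For every $m$, the group $\operatorname{Pic}(C^m)$ is generated by pull-backs from the factors and by the diagonals $\Delta_{jl}$.

Under (F), Proposition 3.1 gives $\operatorname{RPic}\operatorname{Bun}_T^d=\Theta_T$. Call $d\in\delta$ *admissible* if $\alpha_i(d)\le-2g$ for all $i$.

**Theorem 1.** *Assume (F). For admissible $d$, restriction to $\operatorname{Bun}_T^d$ gives an isomorphism*
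$$\operatorname{RPic}X\xrightarrow{\ \sim\ }\Theta_G$$
*that does not depend on $d$. If $H$ is torsion-free, this holds for every $d\in\delta$, and the isomorphism is functorial in $(G,T)$.*

The proof assumes no earlier computation of the Picard group of a stack of bundles, and it does not use Holla's theorem. It needs no loop groups, Chow groups or instability strata. Beyond textbook material it has two inputs, both of which also underlie the earlier proof.

- **Weak Franchetta theorem** ([AC], [Sch]; in this generality [FV0, Theorem 5.6]). For the universal curve over $\mathcal M_{g,n}$, the group $H$ is free on $K$ and the $n$ sections if $g\ge2$. If $g=1$, it is free on the sections and $K=0$.
- **Existence of Borel reductions** (Drinfeld–Simpson [DS]; recalled in [Ho, Lemma 3.1]). For every $N$, every $G$-bundle on a smooth projective curve over $k$ has a $B$-reduction whose degree $d$ satisfies $\alpha_i(d)\le-N$ for all $i$.

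Several ideas are borrowed. Restriction to $T$ is used in [BH], and descent from $\operatorname{Bun}_B$ in [FV1]. The groups $\Theta_T$ and $\Theta_G$ are modelled on the theta data of Beilinson–Drinfeld [BD, §3.10] and their enhancements [TZ], [Zh]. The space in Section 4 is a relative open zastava space, whose local description is standard in that theory [BFGM], [FMP].

## 2. Preliminaries

Stacks are algebraic, quasi-separated and locally of finite type over $k$. Fibres are taken over $k$-points. We use three standard facts.

**(P1)** Let $Z$ be smooth of finite type and $Z^\circ\subset Z$ a dense open substack. Let $D_j$ be the divisorial components of the complement. Then
$$1\to\mathcal O(Z)^*\to\mathcal O(Z^\circ)^*\to\textstyle\bigoplus_j\mathbb ZD_j\to\operatorname{Pic}Z\to\operatorname{Pic}Z^\circ\to0$$
is exact. For surjectivity, take the double dual of a coherent extension.

**(P2)** A torsor under a vector bundle over a smooth stack has the same units and the same Picard group as its base.

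**(P3)** Let $Z\to S$ be smooth and surjective, with only constant units on its fibres. If $A$ is a line bundle on $S$, then every trivialization of $A|_Z$ comes from $S$. Indeed, its two pull-backs to the reduced stack $Z\times Z$ agree at all $k$-points.

For $\chi\in\Lambda^*$ and $A\in H$, write $(P^\chi+A)_{x_j}$ for the class on $\operatorname{Bun}_T^d\times C^m$ of the fibre of $P^\chi\otimes A$ at the $j$-th point. The next lemma does not need (F), and it allows $T=1$.

**Lemma 2.1.** *Let $L\in\operatorname{RPic}\operatorname{Bun}_T^d$, and suppose that*
$$L+\sum_j(P^{\chi_j}+A_j)_{x_j}+\sum_{j<l}a_{jl}\Delta_{jl}=0\quad\text{in }\operatorname{RPic}(\operatorname{Bun}_T^d\times C^m).$$
*Then $L$ and all the $\chi_j$, $A_j$, $a_{jl}$ vanish.*

*Proof.* Put $a_{lj}=a_{jl}$. Fix $s\in S(k)$ and let only $x_j$ vary. We find that $P^{\chi_j}\otimes A_j(\sum_{l\ne j}a_{jl}x_l)$ is trivial on $C_s$ for every $P$ and all $x_l$. Since $g\ge1$, no nonzero integer kills the Jacobian, which is generated by differences of points. Varying $P$ and the $x_l$ therefore gives $\chi_j=0$ and $a_{jl}=0$. Then $A_j=0$ by the seesaw principle. Finally $L=0$, by pushing forward to $\operatorname{Bun}_T^d$. ∎

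**Lemma 2.2.** *The universal curve over $\mathcal M_{g,n}$ satisfies (F).*

*Proof.* We use induction on $m\ge2$. Over the dense open substack $\mathcal M_{g,n+m-1}\subset C^{m-1}$, the projection $C^m\to C^{m-1}$ is the universal curve. Take a line bundle on $C^m$. By the weak Franchetta theorem, after subtracting a class from the last factor and multiples of the $\Delta_{jm}$, it comes from the base over this open substack. The fibres are irreducible, so by (P1) it comes from $C^{m-1}$. ∎

From now on we assume (F).

## 3. Tori

For $\chi\in\Lambda^*$ and $A\in H$, put
$$\xi(\chi,A)=\Big(\chi\otimes\chi,\ \ \lambda\mapsto\chi(\lambda)A-\tbinom{\chi(\lambda)+1}{2}K\Big)\in\Theta_T .$$
These elements generate $\Theta_T$. Indeed, the forms $\chi\otimes\chi$ generate all symmetric forms, and the differences $\xi(\chi,A)-\xi(\chi,0)=(0,\chi\cdot A)$ generate the pairs with $b=0$.

Let $Z\to S$ be a morphism and $P$ a $T$-bundle of constant degree on $C_Z$. To the generator $\xi=\xi(\chi,A)$ we attach the class
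$$[\xi](P)=\det R\pi_*(P^\chi\otimes A)\in\operatorname{RPic}Z .$$

Let $D\subset C_Z$ be a divisor that is étale over $Z$, and put $\epsilon_D=\det\pi_*\mathcal O_D$. The trace form gives $2\epsilon_D=0$, and $\epsilon_D=0$ if $D$ is a disjoint union of sections. We have $\mathcal O(D)|_D=-K|_D$, and $\det\pi_*(M|_D)=\operatorname{Nm}_DM+\epsilon_D$ for a line bundle $M$. Adding or removing one copy of $D$ at a time gives, for all $a\in\mathbb Z$,
$$\det R\pi_*M(aD)=\det R\pi_*M+\operatorname{Nm}_D\big(aM-\tbinom{a+1}2K\big)+a\,\epsilon_D .$$
Define $P(\lambda D)$ by $P(\lambda D)^\chi=P^\chi(\chi(\lambda)D)$. Since $a\equiv a^2\pmod 2$, each generator $\xi=(b,\theta)$ satisfies
$$[\xi](P(\lambda D))=[\xi](P)+\operatorname{Nm}_D\big(P^{b(\lambda,-)}+\theta(\lambda)\big)+b(\lambda,\lambda)\,\epsilon_D.\tag{4}$$

**Proposition 3.1.** *For every $d\in\Lambda$, the rule $\xi(\chi,A)\mapsto\det R\pi_*(P^\chi\otimes A)$ defines an isomorphism $\Theta_T\cong\operatorname{RPic}\operatorname{Bun}_T^d$, functorial in $T$.*

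*Proof.* First suppose that $\pi$ has a section. Let $r=\dim T$, and let $\mu_1,\dots,\mu_m$ list a basis of $\Lambda$, with each vector repeated $2g$ times. The section provides a $T$-bundle $P_0$ on $C$ of degree $d-\sum\mu_j$. Consider
$$u:C^m\longrightarrow(\operatorname{Sym}^{2g}C)^r\longrightarrow\operatorname{Bun}_T^d,\qquad(x_j)\longmapsto P_0\big(\textstyle\sum\mu_jx_j\big).$$

Both arrows are injective on Picard groups. The first is the quotient by $\mathfrak S=(\mathfrak S_{2g})^r$. If a pull-back along it is trivial, then $\mathfrak S$ acts on a trivialization through $\mathcal O(C^m)^*=\mathcal O(S)^*$. Each transposition acts trivially, because it has fixed points in every fibre. So the trivialization descends.

For the second arrow, recall that an effective divisor is a line bundle with a nonzero section. In degree $2g$ the sections form a vector bundle of rank $g+1\ge2$. Thus $(\operatorname{Sym}^{2g}C)^r$ is open in a vector bundle over $\operatorname{Bun}_T^d$, with complement of codimension at least $2$. Now (P1) and (P2) apply.

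Hence $u^*$ embeds $\operatorname{RPic}\operatorname{Bun}_T^d$ in the $\mathfrak S$-invariants of
$$\operatorname{RPic}C^m=H^m\oplus\textstyle\bigoplus_{j<l}\mathbb Z\Delta_{jl},$$
where the equality follows from (F) and Lemma 2.1. Define
$$v(b,\theta)=\sum_j\big(P_0^{b(\mu_j,-)}+\theta(\mu_j)\big)_{x_j}+\sum_{j<l}b(\mu_j,\mu_l)\Delta_{jl}.$$
A pair $(b,\theta)$ is freely specified by the symmetric matrix of $b$ and the values of $\theta$ on a basis. So $v$ is an isomorphism from $\Theta_T$ onto the invariants. By (4), applied one point at a time, the injective map $v^{-1}u^*$ sends $\det R\pi_*(P^\chi\otimes A)$ to $\xi(\chi,A)$. It is therefore an isomorphism.

In general, make the base change $C\to S$. The new family has the diagonal section $\Delta$ and satisfies (F), with $H$ replaced by $H\oplus\mathbb Z\Delta$. The first case gives
$$\operatorname{Pic}(\operatorname{Bun}_T^d\times C)/\operatorname{Pic}C=\Theta_T\oplus\{P^\chi_x:\chi\in\Lambda^*\}.$$
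The first summand is generated by determinants pulled back from $\operatorname{Bun}_T^d$. By Lemma 2.1, $\operatorname{RPic}\operatorname{Bun}_T^d$ injects into this group and meets the second summand trivially. So it equals the first summand.

Functoriality is clear on generators. ∎

Thus $[\xi](P)$ is defined for all $\xi\in\Theta_T$, and (4) holds for all $\xi$ by additivity.

**Lemma 3.2.** *Every $\xi\in\Theta_G$ is fixed by $W$. Moreover, some line bundle on $X$ restricts to $|W|\,\xi$ on $\operatorname{Bun}_T^d$ for all $d\in\delta$.*

*Proof.* Write $\xi=(b,\theta)$. The first equation in (3) makes $b$ invariant under the simple reflection $s_i$. The two equations together give $\theta(a\alpha_i^\vee)=-a^2q_iK$. With $a=\alpha_i(\lambda)$ we obtain
$$\theta(s_i\lambda)=\theta(\lambda-a\alpha_i^\vee)=\theta(\lambda)-a^2q_iK+a^2q_iK=\theta(\lambda).$$

Hence $|W|\xi=\sum_w w^*\xi$ is an integer combination of sums $\sum_w\xi(w\chi,A)$. By highest weight theory, $\sum_we^{w\chi}$ is the character of a virtual representation $V$ of $G$ [Ja, II.5.8]. The line bundle $\det R\pi_*\big((E\times^GV)\otimes A\big)$ on $X$ then restricts to $\sum_w\xi(w\chi,A)$. ∎

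## 4. Pairs of Borel reductions

For admissible $d$, put $Y_d=\operatorname{Bun}_B^d$. It maps to both $\operatorname{Bun}_T^d$ and $X$.

For a positive root $\alpha$, the bundle $P^\alpha$ has negative degree. Filtering the unipotent radical of $B$ by root groups therefore exhibits $Y_d\to\operatorname{Bun}_T^d$ as a tower of torsors under the vector bundles $R^1\pi_*P^\alpha$. By (P2), the fibres of $Y_d\to S$ have only constant units, and
$$\operatorname{RPic}Y_d=\Theta_T .$$
This identification is also given by restriction along the section $\operatorname{Bun}_T^d\to Y_d$.

A $B$-reduction of $E$ is a section of $E/B$. Its normal bundle $\mathcal T$ is filtered by the line bundles $P^{-\alpha}$, which have degree at least $2g$. So $H^1(\mathcal T)=0$ and $\mathcal T$ is globally generated. In particular, the representable morphism $Y_d\to X$ is smooth. By Drinfeld–Simpson, the $Y_d$ cover $X$.

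For admissible $d$ and $e$, put $Y_{de}=Y_d\times_XY_e$. Let $w_0$ be the longest element of $W$. The element $w_0e-d\in\Lambda_{\rm sc}$ is strictly dominant, so
$$w_0e-d=\sum_i n_i\alpha_i^\vee\qquad\text{with all }n_i>0 .$$

**Proposition 4.1.** *The fibres of $Y_{de}\to S$ are nonempty and irreducible. There is an open substack $R\subset Y_{de}$, dense in each fibre, that classifies the following data:*

- *a $T$-bundle $P$ of degree $d$;*
- *pairwise disjoint étale divisors $D_i$ of degrees $n_i$;*
- *trivializations $t_i$ of the line bundles $P^{\alpha_i}(D_i)|_{D_i}=(P^{\alpha_i}-K)|_{D_i}$.*

*The $T$-bundles of the two reductions are $P$ and the $w_0$-twist of $P(\sum_i\alpha_i^\vee D_i)$.*

*Proof.* Use $w_0$ to view the second reduction as a reduction to the opposite Borel subgroup $B^-$. Its $T$-bundle $P'$ then has degree $w_0e$. A point of $Y_{de}$ becomes a $B$-bundle $F$, with $T$-bundle $P$, together with a section $\sigma$ of $F\times^B(G/B^-)$.

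The $B$-orbits on $G/B^-$ are the open orbit $O=B/T$, one orbit $O_i$ of codimension one for each simple root, and orbits of higher codimension. Let $R'\subset Y_{de}$ be the open locus where $\sigma$ meets $O$ and avoids all orbits of codimension at least two.

*Density.* Fix $F$ on $C_s$, and let $V$ be the smooth scheme of sections $\sigma$ of the given degree. The evaluation map $V\times C_s\to F\times^B(G/B^-)$ is smooth, because the normal bundles are globally generated. So the preimage of $O$ is dense. The preimage of the orbits of codimension at least two has codimension at least two, so it dominates no component of $V$. Hence $R'$ is dense in $V$, and therefore in each fibre of $Y_{de}\to S$.

*Description of $R'$.* The following argument works over any test scheme. On $R'$, the $D_i=\sigma^{-1}(O_i)$ are disjoint relative effective Cartier divisors. Away from them, $(F,\sigma)$ is determined by $P$ up to unique isomorphism, since $O=B/T$.

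Let $B_i=TU_{\alpha_i}$, where $U_{\alpha_i}$ is the root group. The big cell of the minimal parabolic subgroup attached to $\alpha_i$ gives
$$O\cup O_i=B\times^{B_i}\mathbb P^1 .$$
Here $B_i$ acts on $\mathbb P^1$ by $z\mapsto\alpha_i(t)z+a$, and $O_i$ corresponds to $z=\infty$. So near $D_i$, once $P$ is given, $(F,\sigma)$ amounts to a torsor under the line bundle $P^{\alpha_i}$ with a meromorphic section whose polar divisor is exactly $D_i$. By the exact sequence
$$0\to P^{\alpha_i}\to P^{\alpha_i}(D_i)\to P^{\alpha_i}(D_i)|_{D_i}\to0,$$
such an object is determined up to unique isomorphism by its polar part $t_i$. Any generator $t_i$ of the last sheaf occurs, with torsor the sheaf of lifts of $-t_i$. These local descriptions glue uniquely.

Away from the $D_i$ we have $P'=P$. The identity
$$\begin{pmatrix}1&z\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\-1&z^{-1}\end{pmatrix}\begin{pmatrix}z^{-1}&0\\0&z\end{pmatrix}\begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}$$
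in $\mathrm{SL}_2$ shows that near $D_i$ a frame of $P$ equals a frame of $P'$ times $\alpha_i^\vee(z^{-1})$. Since $z^{-1}$ is a local equation of $D_i$, we get $P'=P(\sum\alpha_i^\vee D_i)$. The degree condition on $P'$ thus says that $\deg D_i=n_i$.

It follows that $R'$ is open in a vector bundle over $\operatorname{Bun}_T^d\times\prod_i\operatorname{Sym}^{n_i}C$, and its fibres over $S$ are nonempty and irreducible. Take for $R$ the locus where the $D_i$ are étale. ∎

The next corollary is the source of the conditions (3).

**Corollary 4.2.**

(a) *The fibres of $R\to S$, and hence those of $Y_{de}\to S$, have only constant units.*

(b) *Two classes $\xi\in\operatorname{RPic}Y_d=\Theta_T$ and $\xi'\in\operatorname{RPic}Y_e=\Theta_T$ have the same image in $\operatorname{RPic}R$ if and only if $\xi=\xi'\in\Theta_G$.*

*Proof.* Let $\widetilde R\to R$ be the finite étale cover that orders the points of each $D_i$. Call all these points $x_1,\dots,x_m$, and put $\beta_j=\alpha_i$ when $x_j\in D_i$. Consider the line bundles
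$$\mathcal N_j=(P^{\beta_j}-K)_{x_j}\qquad\text{on }\operatorname{Bun}_T^d\times C^m .$$
The stack $\widetilde R$ is obtained from the total space of $\bigoplus_j\mathcal N_j$ by removing the coordinate hyperplanes and the diagonals. These are prime divisors with classes $\mathcal N_j$ and $\Delta_{jl}$.

By Lemma 2.1, applied over a point $s$, these classes are linearly independent on each fibre. By (P1) and (P2), every unit on $\widetilde R_s$ comes from $\operatorname{Bun}_T^d(C_s)\times C_s^m$, and so is constant. This proves (a).

For (b), put $\eta=w_0^*\xi'=(b,\theta)$. By (4) and the disjointness of the $D_i$, the difference of the two classes on $R$ is
$$[\eta-\xi](P)+\sum_i\Big(\operatorname{Nm}_{D_i}\big(P^{b(\alpha_i^\vee,-)}+\theta(\alpha_i^\vee)\big)+b(\alpha_i^\vee,\alpha_i^\vee)\,\epsilon_{D_i}\Big).\tag{5}$$

Suppose that $\xi=\xi'\in\Theta_G$. Then $\eta=\xi$ by Lemma 3.2. The $i$-th summand is $q_i\operatorname{Nm}_{D_i}(P^{\alpha_i}-K)+2q_i\epsilon_{D_i}$. It vanishes, because $t_i$ trivializes the norm and $2\epsilon_{D_i}=0$.

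Conversely, suppose that (5) vanishes. Pull back to $\widetilde R$ and apply (P1) and (P2). This gives integers $c_j$ and $a_{jl}$ with
$$[\eta-\xi](P)+\sum_j\big(P^{b(\beta_j^\vee,-)}+\theta(\beta_j^\vee)\big)_{x_j}=\sum_jc_j(P^{\beta_j}-K)_{x_j}+\sum_{j<l}a_{jl}\Delta_{jl}$$
in $\operatorname{RPic}(\operatorname{Bun}_T^d\times C^m)$. Lemma 2.1 yields
$$\eta=\xi,\qquad b(\beta_j^\vee,-)=c_j\beta_j,\qquad\theta(\beta_j^\vee)=-c_jK.$$
Every simple root occurs among the $\beta_j$, so $\eta\in\Theta_G$. By Lemma 3.2, $\xi'=w_0^*\eta=\xi$. ∎

## 5. Proof of Theorem 1

Let $L$ be a line bundle on $X$. Its pull-backs to $Y_d$ and $Y_e$ agree on $Y_{de}$. By Corollary 4.2(b), its class in $\operatorname{RPic}Y_d$ lies in $\Theta_G$ and does not depend on the admissible degree $d$. This defines the map $\operatorname{RPic}X\to\Theta_G$.

Fix one admissible $d$. Put $Y=Y_d$, let $Y^{[m]}$ be its $m$-th fibre power over $X$, and let $X^\circ\subset X$ be its open image.

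**Injectivity.** Suppose that $L$ maps to $0$. After twisting by a line bundle on $S$, we may choose a trivialization $f$ of $L|_Y$. The ratio of its two pull-backs to $Y^{[2]}$ is constant on the fibres over $S$, by Corollary 4.2(a). It equals $1$ on the diagonal, so it equals $1$ everywhere. Thus $f$ descends to $X^\circ$.

For any admissible $e$, the bundle $L|_{Y_e}$ comes from $S$. By (P3) applied to $Y_{de}$, so does its trivialization $f$ over the dense open substack $Y_e\times_XX^\circ$. Hence $f$ has no zeros or poles on any $Y_e$. These form a smooth cover of $X$, so $f$ extends to a trivialization of $L$.

**Surjectivity.** Let $M$ be a line bundle on $Y$ with class $\xi\in\Theta_G$, and put $N=|W|$. By Lemma 3.2, $M^{\otimes N}$ is the pull-back of a line bundle on $X$. We use the resulting descent datum to identify $p_1^*M^{\otimes N}$ with $p_2^*M^{\otimes N}$ on $Y^{[2]}$.

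By Corollary 4.2(b), there are a line bundle $A$ on $S$ and an isomorphism
$$\phi:p_1^*M\xrightarrow{\ \sim\ }p_2^*M\otimes A\qquad\text{on }R\subset Y^{[2]}.$$
Then $\phi^{\otimes N}$ is a trivialization of $A^{\otimes N}$ on $R$. By (P3) it comes from $S$. So $\phi$ has no zeros or poles on $Y^{[2]}$, and it extends to an isomorphism there.

On the diagonal, $\phi$ is a trivialization of $A|_Y$, which again comes from $S$. Dividing by it, we may assume that $A$ is trivial and that $\phi$ is the identity on the diagonal. Then $\phi^{\otimes N}=1$.

It remains to check the cocycle condition. The unit
$$c(y_1,y_2,y_3)=\phi_{13}^{-1}\phi_{23}\phi_{12}$$
on the reduced stack $Y^{[3]}$ satisfies $c^N=1$, so it is locally constant. It equals $1$ when $y_1=y_2$. It therefore equals $1$ whenever $y_1$ and $y_2$ lie in the same connected component of a fibre of $Y\to X$.

For a smooth morphism with a section, the connected components of the fibres that meet the section form an open set [EGA, 15.6.5]. Applied to $Y^{[2]}\to Y$ and the diagonal, this shows that the pairs $(y_1,y_2)$ just described form a nonempty open substack of $Y^{[2]}$. It is dense, since $Y^{[2]}$ is irreducible by Proposition 4.1. Its preimage under the open map $Y^{[3]}\to Y^{[2]}$ is also dense. Hence $c=1$.

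So $M$ descends to $X^\circ$. The stack $X$ is a countable union of open substacks of finite type, so repeated use of (P1) extends the descended bundle to $X$. Any extension maps to $\xi$.

**The torsion-free case.** If $H$ is torsion-free, so is $\Theta_T$. Let $L$ correspond to $\xi$. By injectivity, $NL$ is the class constructed in Lemma 3.2, which restricts to $N\xi$ for every $d\in\delta$. So $L$ restricts to $\xi$ for every $d\in\delta$. Functoriality now follows from the case of tori. ∎

## 6. Proof of Theorem A

Take $S=\mathcal M_{g,n}$. Then (F) holds and $H$ is free, so $\operatorname{RPic}X=\Theta_G$ functorially. We repeatedly use the following observation: a homomorphism from $\Lambda_{\rm der}$ to a torsion-free group vanishes if it kills the simple coroots.

**The maps.** For $(b,\theta)\in\Theta_G$, the function
$$\ell(x)=\deg\theta(x)+(g-1)\,b(x,x)$$
is additive and kills the simple coroots. So $\ell\in\Lambda_{\rm ab}^*$. Put
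$$\gamma(b,\theta)=b,\qquad\omega(b,\theta)=[b(d,-)+\ell].$$
For $\xi(\chi,A)$ the same expression gives $\ell=(\deg A+1-g)\chi$, so these are the maps (2). The Deligne pairing $\langle E^\chi,A\rangle$ has class $\xi(\chi,A)-\xi(\chi,0)=(0,\chi\cdot A)$.

**The middle row.** If $b=0$, then $\theta$ is additive, and (3) says that it kills the simple coroots. Hence
$$\ker\gamma=\operatorname{Hom}(\Lambda_{\rm ab},H)=\Lambda^*_{\rm ab}\otimes H .$$

Let $(b,\theta)\in\Theta_G$. The form $b$ is $W$-invariant, and it is even on $\Lambda_{\rm sc}$ because $b(\alpha_i^\vee,\alpha_i^\vee)=2q_i$. The function $x\mapsto2\theta(x)+b(x,x)K$ is additive and kills the simple coroots, so it vanishes on $\Lambda_{\rm der}$. If $g\ge2$, then $K$ belongs to a basis of $H$, and so $b$ is even on $\Lambda_{\rm der}$. In all cases $b\in\operatorname{Bil}$.

Conversely, let $b\in\operatorname{Bil}$. By (1), the first equation in (3) holds. If $g=1$, then $K=0$, and $(b,0)\in\Theta_G$. If $g\ge2$, the homomorphism $x\mapsto b(x,x)\bmod2$ factors through $\Lambda_{\rm ab}$, so it lifts to some $\chi\in\Lambda_{\rm ab}^*$. Then
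$$\theta(x)=-\tfrac12\big(b(x,x)+\chi(x)\big)K$$
gives $(b,\theta)\in\Theta_G$. Thus $\gamma$ maps onto $\operatorname{Bil}$.

**The top row.** The kernel of $(\omega,\gamma)$ is defined by $b=0$ and $\deg\theta=0$, so it is $\Lambda_{\rm ab}^*\otimes H_0$.

Given $b\in\operatorname{Bil}$, choose $(b,\theta_0)\in\Theta_G$ and let $\ell_0$ be its linear form. The other lifts of $b$ differ from this one by $\operatorname{Hom}(\Lambda_{\rm ab},H)$. So $(\ell,b)$ is in the image exactly when $\ell-\ell_0$ takes values in $\deg H$.

If $n\ge1$, then $\deg H=\mathbb Z$ and there is no condition. If $n=0$, then $\deg H=(2g-2)\mathbb Z$ and
$$\ell_0(x)\equiv(g-1)\,b(x,x)\equiv-(g-1)\,b(x,x)\pmod{2g-2}.$$
This gives the stated condition.

**The bottom row.** The roots vanish on $\ker p$. So by (1), every $b\in\operatorname{Bil}$ satisfies $b(x,y)=b(x,py)$ for $x\in\Lambda_{\rm der}$ and $y\in\Lambda$. Therefore restriction maps $\operatorname{Bil}$ into $\operatorname{Bil}_{\rm der}$, and its kernel consists of the forms that factor through $\Lambda_{\rm ab}$.

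Restriction is surjective. Choose a complement of $\Lambda_{\rm der}$ in $\Lambda$, and let $x\mapsto x'$ be the projection onto it. For $b_0\in\operatorname{Bil}_{\rm der}$, put
$$b(x,y)=b_0(px,py)-b_0(px',py')=b_0(x-x',py)+b_0(px',y-y').$$
The first expression shows that $b$ is symmetric and $W$-invariant, since $W$ acts trivially on $\Lambda_{\rm ab}$. The second shows that $b$ is integral. It restricts to $b_0$.

Finally, suppose that $(b,\theta)\in\Theta_G$ and that $b$ factors through $\Lambda_{\rm ab}$. Then all $q_i$ vanish, and $\theta(x+y)=\theta(x)+\theta(y)$ whenever $y\in\Lambda_{\rm der}$. So $\theta$ vanishes on $\Lambda_{\rm der}$ and factors through $\Lambda_{\rm ab}$. The kernel of $\Theta_G\to\operatorname{Bil}_{\rm der}$ is therefore $\Theta_{G^{\rm ab}}$.

**The diagram.** The left column is the chain of inclusions $\Lambda^*_{\rm ab}\otimes H_0\subset\Lambda^*_{\rm ab}\otimes H\subset\Theta_{G^{\rm ab}}$. The projection $\operatorname{NS}=\Lambda^*_{\rm ab}\oplus\operatorname{Bil}\to\operatorname{Bil}$ is surjective. The diagram commutes by construction. It is functorial because pull-back acts on $b$, $\theta$ and $\ell$ by composition with the map of cocharacter lattices. ∎

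**Comparison with the maps of [FV2].** There, $\gamma$ and $\omega$ are specified on two kinds of classes. On tautological classes they are given by (2). The transgression of an even invariant form $b$ is sent to $b$ and $[b(d,-)]$ respectively.

In our terms,
$$\langle P^\chi,P^\psi\rangle=\xi(\chi+\psi,0)-\xi(\chi,0)-\xi(\psi,0)=(\chi\otimes\psi+\psi\otimes\chi,\ -\chi\psi\,K).$$
So the transgression of $b$ is $\big(b,\ x\mapsto-\tfrac12b(x,x)K\big)\in\Theta_G$, which has $\ell=0$. Thus our maps agree with those of [FV2]. The existence of the transgression map is itself a consequence of Theorem 1.

## 7. The correction in genus one

The tautological and transgressed classes span a subgroup of finite index in $\operatorname{RPic}X$, so they determine $\gamma$. For $g=1$, we have shown that the image of $\gamma$ consists of all invariant forms that are even on $\Lambda_{\rm sc}$. The original statement therefore fails exactly when one of these forms is not even on $\Lambda_{\rm der}$. In the notation of [FV2], this is the case $\operatorname{coker}(r_G)\ne0$. The push-out description in [FV1, Theorem C(2)] fails in the same cases.

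Here is a check that does not use Theorem 1. Take $G=\mathrm{PGL}_2$, $g=1$, $\delta\ne0$ and $\operatorname{char}k=0$. The root $\alpha$ generates $\Lambda^*$, so the even forms are generated by
$$2\,\alpha\otimes\alpha=\gamma(\det R\pi_*\operatorname{ad}E).$$
The original statement would thus make $\det R\pi_*\operatorname{ad}E$ a generator of $\operatorname{RPic}X\cong\mathbb Z$.

Since $\operatorname{ad}E$ has Euler characteristic $0$, the complex $R\pi_*\operatorname{ad}E$ is locally given by a square matrix. Its determinant is a section of $(\det R\pi_*\operatorname{ad}E)^{-1}$ that vanishes at $E$ to order at least $h^0(\operatorname{ad}E)$.

A rank two bundle of odd degree on a curve of genus one is either stable or a sum of two line bundles whose degrees differ by an odd $m>0$. In the first case $h^0(\operatorname{ad}E)=0$. In the second case $h^0(\operatorname{ad}E)=m+1$, and for each $m$ these bundles form an irreducible locus of codimension $m$ in $X$.

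The divisor of the section is therefore $aZ$, where $Z$ is the closure of the locus $m=1$ and $a\ge2$. So $\det R\pi_*\operatorname{ad}E$ is not a generator. The missing class is a Pfaffian square root of the kind constructed in [LS], here for the trivial theta characteristic.

## References

[AC] E. Arbarello, M. Cornalba, *The Picard groups of the moduli spaces of curves*, Topology 26 (1987).

[BD] A. Beilinson, V. Drinfeld, *Chiral Algebras*, AMS, 2004.

[BFGM] A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirković, *Intersection cohomology of Drinfeld's compactifications*, Selecta Math. 8 (2002).

[BH] I. Biswas, N. Hoffmann, *The line bundles on moduli stacks of principal bundles on a curve*, Doc. Math. 15 (2010); erratum, 28 (2023).

[DS] V. Drinfeld, C. Simpson, *$B$-structures on $G$-bundles and local triviality*, Math. Res. Lett. 2 (1995).

[EGA] A. Grothendieck, *Éléments de géométrie algébrique* IV$_3$, Publ. Math. IHÉS 28 (1966).

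[Fa] G. Faltings, *Algebraic loop groups and moduli spaces of bundles*, J. Eur. Math. Soc. 5 (2003).

[FMP] M. Finkelberg, M. Matviichuk, A. Polishchuk, *Elliptic zastava*, arXiv:2011.11220.

[FV0] R. Fringuelli, F. Viviani, *On the Picard group scheme of the moduli stack of stable pointed curves*, arXiv:2005.06920.

[FV1] R. Fringuelli, F. Viviani, *The Picard group of the universal moduli stack of principal bundles on pointed smooth curves*, arXiv:2002.07494.

[FV2] R. Fringuelli, F. Viviani, *The Picard group of the universal moduli stack of principal bundles on pointed smooth curves II*, arXiv:2009.06274.

[FV3] R. Fringuelli, F. Viviani, *The line bundles on the moduli stack of principal bundles on families of curves*, arXiv:2401.02204.

[Ho] Y. Holla, *Parabolic reductions of principal bundles*, arXiv:math/0204219.

[Ja] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.

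[LS] Y. Laszlo, C. Sorger, *The line bundles on the moduli of parabolic $G$-bundles over curves and their sections*, Ann. Sci. École Norm. Sup. 30 (1997).

[Sch] S. Schröer, *The strong Franchetta conjecture in arbitrary characteristics*, arXiv:math/0203186.

[So] C. Sorger, *On moduli of $G$-bundles of a curve for exceptional $G$*, Ann. Sci. École Norm. Sup. 32 (1999).

[TZ] J. Tao, Y. Zhao, *Extensions by $\mathbf K_2$ and factorization line bundles*, arXiv:1901.08760.

[Zh] Y. Zhao, *Half-integral levels*, arXiv:2312.11058.
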